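# A short proof of the validity of the spectral density-driven bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Krampe, Kreiss and Paparoditis states that their spectral density-driven bootstrap is valid for generalized autocovariances of a linear process. We derive it from a three-term matrix identity and Lindeberg's central limit theorem for independent variables. One argument treats both the data and the bootstrap, and no summability beyond $\ell^2$ is required of either filter. Read literally, the original statement is false, because it omits regularity conditions on the pseudo-innovations and on the function defining the statistic. We prove that our condition on the pseudo-innovations is necessary and sufficient, and show that those on the function cannot be dropped.

## 1. The theorem

### Setting

We observe $X_1,\dots,X_n$ from the process
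$$X_t=\mu+\sum_{j\in\mathbb Z}a_j\xi_{t-j},\qquad a\in\ell^2,$$
where the $\xi_t$ are i.i.d. and *standardized*, that is, of mean 0 and variance 1. Let $\gamma$ be the autocovariance and $f$ the spectral density, with $\log f$ integrable. The Wold factorization is
$$f(\lambda)=\frac{\sigma^2}{2\pi}\Big|\sum_{k\ge0}c_ke^{-ik\lambda}\Big|^2,\qquad c_0=1 .$$
The filters $a$ and $\sigma c$ may differ, but both have autocovariance $\gamma$.

Factorizing an estimator $\hat f_n$ in the same way gives $\hat\sigma_n$ and $\hat c_n=(\hat c_{k,n})_{k\ge0}$. The bootstrap series of [KKP] is
$$X_t^*=\bar X_n+\hat\sigma_n\sum_{k\ge0}\hat c_{k,n}\,\xi^*_{t-k},$$
where, given the data, the $\xi_t^*$ are i.i.d. and standardized. Stars denote bootstrap quantities, whose laws are conditional on the data.

For $d\in\ell^1(\mathbb Z)$ put
$$S_n(d)=\frac1n\sum_{s,t=1}^n d(s-t)(X_s-\bar X_n)(X_t-\bar X_n).$$
This depends only on the even part of $d$, so we take all weights to be even. A *generalized autocovariance* is a statistic
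$$T_n=g(S_n),\qquad S_n=(S_n(d_1),\dots,S_n(d_p)),$$
with $g$ a Borel function. Let $\theta\in\mathbb R^p$ have coordinates $\sum_hd_i(h)\gamma(h)$.

Write $\rho$ for Mallows' distance, the least $L^2$ distance between random variables with two given laws. The validity statement is
$$\rho\big(\sqrt n(T_n^*-E^*T_n^*),\ \sqrt n(T_n-ET_n)\big)\to0\quad\text{in probability}.\tag{V}$$

### Previous results

Theorem 3.1 of [KKP] asserts (V) for differentiable $g$, assuming
$$\sum_j|ja_j|<\infty,\qquad E\xi_0^8<\infty,\qquad \|\hat c_n-c\|_1\xrightarrow{P}0,\qquad \sum_kk|\hat c_{k,n}|\le C,\tag{1}$$
and that the fourth moment of the pseudo-innovations is bounded and consistent. Their standing Assumption 1 includes $\|\hat f_n-f\|_\infty\to0$ in probability.

Their proof truncates the lags and verifies two covariance inequalities, in order to apply a central limit theorem for weakly dependent arrays. It then evaluates a multiple sum for the variance and removes the truncation. It also uses a bound on the third derivative of $\log\hat f_n$, and quotes the limit law of the original statistic. I know of no other proof of this theorem. For the related autoregressive sieve bootstrap, see [KPP, FP].

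Limit theorems for quadratic forms of a *fixed* linear process are well developed [HH, GS, BGK, GK]. In the bootstrap, both the filter and the innovation law change with $n$. We use none of those theorems, but we borrow three classical ideas:

- Bartlett's replacement of a form in the observations by a form in the innovations (see [BGK, GK]);
- the approximation of Toeplitz matrices in Hilbert–Schmidt norm [GrSz];
- Bernstein's method of blocks.

### Statement

For an even $d\in\ell^1$ put
$$w=d*\gamma,\qquad \tau^2(d)=(\eta-3)w_0^2+2\|w\|_2^2,\qquad\text{where }\eta=E\xi_0^4 .$$

**Theorem 1.** *Assume the following, with limits in probability.*

- **(A)** *$f$ is bounded and $\eta<\infty$.*
- **(B)** *$\|\hat\sigma_n\hat c_n-\sigma c\|_2\to0$, and $P(\|\hat f_n\|_\infty\le C)\to1$ for some constant $C$.*
- **(K)** *$E^*\xi_0^{*4}\to\eta$.*
- **(L)** *$E^*[\xi_0^{*4};\ \xi_0^{*2}>\delta\sqrt n]\to0$ for every $\delta>0$.*

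*Let $g$ be differentiable near $\theta$, with gradient continuous at $\theta$. Put $\tau^2=\tau^2\big(\sum_i\partial_ig(\theta)d_i\big)$.*

**(a)** *Both $\sqrt n\,(T_n-g(ES_n))$ and $\sqrt n\,(T_n^*-g(E^*S_n^*))$ converge weakly to $N(0,\tau^2)$, the latter in probability.*

**(b)** *Suppose also that $|g(x)|\le C(1+|x|^q)$ on the possible values of $S_n$ and $S_n^*$, for some $q\ge1$. If $q>1$, suppose further that $E|\xi_0|^{4q}<\infty$ and $E^*|\xi_0^*|^{4q}=o_P(n^{q-1})$. Then (V) holds.*

### Relation to the original statement

The hypotheses of [KKP] imply (A), (B) and (K). Condition (A) is immediate from (1). Next,
$$\hat\sigma_n^2\|\hat c_n\|_2^2=\int\hat f_n\to\int f=\sigma^2\|c\|_2^2 ,$$
so (1) gives $\hat\sigma_n\to\sigma$. Together with $2\pi\hat f_n\le\hat\sigma_n^2\|\hat c_n\|_1^2$, this gives (B). Their fourth-moment condition reads $E^*(\hat\sigma_n\xi_0^*)^4\to\kappa_4$, with the normalization $\kappa_4/\sigma^4=\eta$ used in their variance formula. This is now (K).

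Condition (L) and the regularity of $g$ are absent from the printed statement, although its proof takes $g$ to be smooth. Section 3 shows that the statement is false without them. It also shows that (L) follows from the asserted conclusion, so assuming (L) loses nothing.

These conditions hold in the cases proposed in [KKP]. Their three-point law satisfies $\xi_0^{*2}\le E^*\xi_0^{*4}$, which gives (L) and the bootstrap moment condition for every $q>1$. Their examples of statistics are autocovariances, lag-window estimators and autocorrelations. All satisfy the growth condition with $q=1$, the last because sample autocorrelations lie in $[-1,1]$ (with $0/0:=0$).

### What is new

The main contribution is the proof in Section 2. It needs no limit theorem for dependent variables, and it proves the limit law of the original statistic along the way. It also replaces (1) by the weaker conditions (A) and (B). As a result, when $\inf f>0$, every uniformly consistent spectral estimator is admissible, without any smoothness (Section 4). Finally, Section 3 identifies exactly which kurtosis-matching pseudo-innovations work.

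## 2. The proof

### Tools

Convergence in $\rho$ is equivalent to weak convergence together with convergence of second moments. It is also equivalent to weak convergence together with uniform integrability of the squares [BF, Section 8].

We use the Lindeberg–Feller theorem [Ka, Theorem 5.12]. For arrays of rowwise independent centred variables whose total variance tends to $v$, Lindeberg's condition implies that the row sums converge to $N(0,v)$. The converse holds if the largest variance in a row tends to 0. Both statements are trivial when $v=0$.

Matrices are real and indexed by $\mathbb Z$. We write $\|B\|$ for the operator norm on $\ell^2$, and
$$\langle B,B'\rangle=\sum_{s,t}B_{st}B'_{st},\qquad \|B\|_{\rm HS}^2=\langle B,B\rangle .$$
Multiplying by a matrix $M$ on either side increases $\|\cdot\|_{\rm HS}$ by at most the factor $\|M\|$. By Parseval's identity, the convolution matrix $(a_{s-t})$ of a filter with spectral density $f$ has operator norm $(2\pi\|f\|_\infty)^{1/2}$.

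For symmetric $B$ with $\|B\|_{\rm HS}<\infty$, define
$$Q(B)=\sum_{s,t}B_{st}(\xi_s\xi_t-E\xi_s\xi_t).$$
The products $\xi_s\xi_t$ with $s\le t$ are pairwise uncorrelated. Hence the series converges in $L^2$, and
$$EQ(B)^2=(E\xi_0^4-3)\sum_tB_{tt}^2+2\|B\|_{\rm HS}^2\ \le\ (E\xi_0^4+1)\|B\|_{\rm HS}^2.\tag{2}$$

For $x,y\in\ell^2$ we have
$$(x\cdot\xi)(y\cdot\xi)=x\cdot y+Q\big(\tfrac12(xy^\top+yx^\top)\big).\tag{3}$$
This is clear for finitely supported $x,y$, and it extends by continuity in $L^1$.

### One limit theorem for the data and the bootstrap

**Proposition 2.** *For each $n$, compute $S_n(d)$ from a linear process with a nonrandom filter $a^{(n)}$ and standardized i.i.d. innovations $\xi_t$, whose law may depend on $n$. Suppose that*

- *$a^{(n)}\to a$ in $\ell^2$, where $a$ has autocovariance $\gamma$;*
- *the spectral densities of $a$ and of all the $a^{(n)}$ are uniformly bounded;*
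- *$E\xi_0^4\to\eta$, and $E[\xi_0^4;\ \xi_0^2>\delta\sqrt n]\to0$ for every $\delta>0$.*

*Then $ES_n(d)\to w_0$, and $Z_n(d):=\sqrt n\,(S_n(d)-ES_n(d))$ converges in $\rho$ to $N(0,\tau^2(d))$. The same holds with $n$ restricted to a subsequence.*

**Proof.** *Step 1: pass to the innovations.* Let $A_n$, $A$ and $D$ be the convolution matrices of $a^{(n)}$, $a$ and $d$. Their operator norms are uniformly bounded. Let $\Pi$ be the projection onto the coordinates $1,\dots,n$, and let $u=n^{-1/2}\mathbf 1_{\{1,\dots,n\}}$. Put
$$U=(\Pi-uu^\top)A_n,\qquad V=A\Pi .$$
For $1\le t\le n$, row $t$ of $U$ lists the coefficients of $X_t-\bar X_n$. The other rows vanish. So (3) gives
$$ES_n(d)=n^{-1}\langle U,DU\rangle,\qquad Z_n(d)=n^{-1/2}Q(U^\top DU).\tag{4}$$

The bounded matrix $A^\top DA$ is convolution by $w=d*\gamma$. Hence $w\in\ell^2$, and
$$V^\top DV=W_n:=(w_{s-t})_{1\le s,t\le n},$$
padded with zeros.

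The key identity is
$$U-V=-uu^\top A_n+\Pi(A_n-A)+(\Pi A-A\Pi).$$
Its three terms are the effects of centring, of changing the filter, and of the ends of the sample. The last term has entry $\pm a_{s-t}$ when exactly one of $s,t$ lies in $\{1,\dots,n\}$, and entry 0 otherwise. Therefore
$$\frac{\|U-V\|_{\rm HS}}{\sqrt n}\le\frac{\|A_n\|}{\sqrt n}+\|a^{(n)}-a\|_2+\Big(2\sum_ja_j^2\min(1,|j|/n)\Big)^{1/2}\to0,$$
by dominated convergence.

Since $U^\top DU-W_n=(U-V)^\top DU+V^\top D(U-V)$, this difference has Hilbert–Schmidt norm $o(\sqrt n)$. By (2) and (4),
$$Z_n(d)-n^{-1/2}Q(W_n)\to0\quad\text{in }L^2.\tag{5}$$
Also $\|V\|_{\rm HS}=\sqrt n\,\|a\|_2$, so Cauchy–Schwarz gives
$$\langle U,DU\rangle=\langle V,DV\rangle+o(n)=nw_0+o(n).$$
Thus $ES_n(d)\to w_0$.

*Step 2: keep only diagonal blocks.* Counting entries gives
$$m^{-1}\|W_m\|_{\rm HS}^2=\|w\|_2^2-r_m^2,\qquad r_m^2:=\sum_jw_j^2\min(1,|j|/m),$$
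and $r_m\to0$ as $m\to\infty$.

Fix $m$ and let $k=\lfloor n/m\rfloor$. Obtain $B_n$ from $W_n$ by keeping its first $k$ disjoint diagonal $m\times m$ blocks and setting all other entries to zero. Then, as $n\to\infty$,
$$n^{-1}\|W_n-B_n\|_{\rm HS}^2=n^{-1}\big(\|W_n\|_{\rm HS}^2-k\|W_m\|_{\rm HS}^2\big)\to r_m^2.\tag{6}$$

The variable $Q(B_n)$ is a sum of $k$ independent copies of $Y=Q(W_m)$. By (2), its variance divided by $n$ tends to $\tau^2(d)-2r_m^2$.

We have $|Y|\le C\max(1,\xi_1^2,\dots,\xi_m^2)$, with $C>0$ independent of $n$. As soon as $\delta\sqrt n>C$, it follows that
$$E[Y^2;\ |Y|>\delta\sqrt n]\le C^2m\,E[\xi_0^4;\ \xi_0^2>\delta\sqrt n/C]\to0 .$$
This is Lindeberg's condition. So $n^{-1/2}Q(B_n)$ converges in $\rho$ to $N(0,\tau^2(d)-2r_m^2)$, a law within distance $\sqrt2\,r_m$ of $N(0,\tau^2(d))$. By (2), (5) and (6),
$$\limsup_n\rho\big(Z_n(d),N(0,\tau^2(d))\big)\le\big(\sqrt{\eta+1}+\sqrt2\big)r_m .$$
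Let $m\to\infty$. ∎

### Proof of Theorem 1

The data satisfy the hypotheses of Proposition 2 with $a^{(n)}=a$.

For the bootstrap, every subsequence has a further subsequence along which, almost surely, the assumed limits hold and eventually $\|\hat f_n\|_\infty\le C$. Here it suffices to take rational $\delta$ in (L). Along that subsequence Proposition 2 applies conditionally, with filters $\hat\sigma_n\hat c_n\to\sigma c$.

Both cases have the same $\gamma$ and $\eta$. It therefore suffices to prove convergence to $N(0,\tau^2)$ in the setting of Proposition 2. Put
$$\theta_n=ES_n,\qquad Z_n=\sqrt n\,(S_n-\theta_n),\qquad G_n=\sqrt n\,(g(S_n)-g(\theta_n)).$$
Applying the proposition to each coordinate shows that $\theta_n\to\theta$ and that $|Z_n|^2$ is uniformly integrable.

**(a)** By the mean value theorem,
$$G_n=\nabla g(\theta)\cdot Z_n+o_P(1)=Z_n\Big(\sum_i\partial_ig(\theta)d_i\Big)+o_P(1).$$
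So $G_n$ converges weakly to $N(0,\tau^2)$.

**(b)** The function $g$ is Lipschitz near $\theta$ and obeys the growth bound elsewhere. Hence, for large $n$,
$$G_n^2\le C\big(|Z_n|^2+n^{1-q}|Z_n|^{2q}\big).\tag{7}$$
If $q=1$, this shows that $G_n^2$ is uniformly integrable.

If $q>1$, use Whittle's moment inequality [Wh, Theorem 2]:
$$E|Q(B)|^{2q}\le C_q\,E|\xi_0|^{4q}\,\|B\|_{\rm HS}^{2q}.$$
It passes from finite to infinite matrices by Fatou's lemma. Since $\|U^\top DU\|_{\rm HS}=O(\sqrt n)$, the last term in (7) has expectation $O(n^{1-q}E|\xi_0|^{4q})=o(1)$. Again $G_n^2$ is uniformly integrable.

Thus $G_n\to N(0,\tau^2)$ in $\rho$, and $EG_n\to0$. Therefore $\sqrt n\,(T_n-ET_n)=G_n-EG_n$ has the same limit in $\rho$. The triangle inequality gives (V). ∎

## 3. Why the regularity conditions are needed

**Proposition 3.** *Assume (A), (B) and (K). Then (V) holds for all the statistics $T_n=S_n(d)$ if and only if (L) holds.*

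**Proof.** Sufficiency is part of Theorem 1.

Conversely, suppose that (V) holds. Proposition 2, applied to the data, shows that $Z_n^*(d)\to N(0,\tau^2(d))$ in $\rho$, in probability. Take any subsequence. Pass to a further one along which this convergence holds almost surely for all even, finitely supported, rational $d$, and along which (B) and (K) hold almost surely.

Let $Q^*$ be the form $Q$ in the variables $\xi_t^*$. Step 1 did not use Lindeberg's condition, so (5) gives
$$n^{-1/2}Q^*(W_n)\to N(0,\tau^2(d))\quad\text{in }\rho .$$

The products of $f$ with cosine polynomials are dense in the even functions of $L^2$. Indeed, an even $h$ orthogonal to all of them satisfies $hf=0$, and $f>0$ almost everywhere. So $w=d*\gamma$ can be made arbitrarily close in $\ell^2$ to $\mathbf 1_{\{0\}}$.

Since $\|W_n-\Pi\|_{\rm HS}\le\sqrt n\,\|w-\mathbf 1_{\{0\}}\|_2$, inequality (2) now yields
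$$n^{-1/2}Q^*(\Pi)=n^{-1/2}\sum_{t=1}^n(\xi_t^{*2}-1)\to N(0,\eta-1)\quad\text{in }\rho.$$
The converse part of the Lindeberg–Feller theorem gives Lindeberg's condition for these summands. This implies (L) along the chosen subsequence, because $\xi_0^{*2}\le2(\xi_0^{*2}-1)$ whenever $\xi_0^{*2}\ge2$. Hence (L) holds in probability. ∎

Each example below satisfies all the printed hypotheses of [KKP, Theorem 3.1] and violates (V). In each, the data are i.i.d. and standardized, and $S_n$ is the sample variance.

**Example 1: (L) can fail.** Take bounded data with $\eta=2$, and let $\hat f_n=f$ and $g(x)=x$. Let $\xi_0^*$ be symmetric, with $|\xi_0^*|=n$ with probability $n^{-4}$ and $|\xi_0^*|=b_n$ otherwise, where
$$b_n^2=\frac{1-n^{-2}}{1-n^{-4}}.$$
The variance is 1 and the fourth moment tends to 2. With probability tending to 1, all of $\xi_1^{*2},\dots,\xi_n^{*2}$ equal $b_n^2$. Thus $S_n^*=1+O_P(1/n)$, while $E^*S_n^*=1-1/n$. The bootstrap limit is 0, and the true limit is $N(0,1)$.

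**Example 2: differentiability of $g$ is not enough.** Take Gaussian data and pseudo-innovations, and
$$g(x)=(x-1)^2\sin\frac1{x-1},\qquad g(1)=0 .$$
This function is differentiable and Lipschitz. Since $|T_n|\le(S_n-1)^2$, we have $n\operatorname{Var}T_n\to0$.

Let $\hat f_n\equiv s/(2\pi)$ with $s=1+1/(2\pi j)$ and $j\in\mathbb N$, so that $g'(s)=-1$. For fixed $j$, Section 2 applied to i.i.d. $N(0,s)$ variables gives $n\operatorname{Var}^*T_n^*\to2s^2$. Now let $j=j_n\to\infty$ slowly enough. Then $\hat f_n\to f$ uniformly, but $n\operatorname{Var}^*T_n^*\ge1$ for all large $n$.

**Example 3: a growth condition is needed.** Take $g(x)=|x|^q$ with $2<q\le4$, and data with $E\xi_0^8<\infty=E|\xi_0|^{4q}$. Since $S_n\ge(X_1-X_2)^2/(2n)$, the statistic $T_n$ has infinite variance. With $\hat f_n=f$ and three-point pseudo-innovations, $T_n^*$ is bounded. The distance in (V) is then infinite. So the exponent $q=2$, which Theorem 1 allows under eight moments, is the largest possible.

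## 4. The companion results

The results of [KKP] on the Wold coefficients and on the sample mean also have short proofs. They are not needed for Theorem 1. By the subsequence argument above, we may treat limits in probability as ordinary limits.

### Wold coefficients

Let $\alpha_k$ be the Fourier coefficients of $\log f$, and let $\alpha=(0,\alpha_1,\alpha_2,\dots)$. The Wold factorization is given by
$$\sigma^2=2\pi e^{\alpha_0},\qquad \sum_{k\ge0}c_kz^k=\exp\sum_{k\ge1}\alpha_kz^k.\tag{8}$$
The estimators are defined by the same formulas with hats. Write $(Nx)_k=kx_k$.

**Proposition 4.** *Suppose that $\|\hat f_n-f\|_\infty\to0$.*

1. *If $\hat\sigma_n\to\sigma$, which is automatic when $\inf f>0$, then $\|\hat c_n-c\|_2\to0$. In particular, (A) then implies (B).*
2. *Suppose that $\inf f>0$, that $f$ and $\hat f_n$ are $C^1$ on the circle, and that $\|\hat f_n'-f'\|_\infty\to0$. Then $\|x\|_1+\|Nx\|_2\to0$ for both $x=\hat\alpha_n-\alpha$ and $x=\hat c_n-c$.*

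Together with Parseval's identity for $\log\hat f_n-\log f$, this contains [KKP, Theorem 2.2]. Such continuity properties of spectral factorization are known. See [Ba, ESS] for the $\ell^2$ statement and [JP] for continuity in Banach algebras.

**Proof.** (1) The nonnegative functions $\hat f_n-\log\hat f_n$ converge almost everywhere to $f-\log f$. Their integrals converge to its integral, by (8). Scheffé's lemma therefore gives $\log\hat f_n\to\log f$ in $L^1$.

Since $c_k$ is a polynomial in $\alpha_1,\dots,\alpha_k$, it follows that $\hat c_{k,n}\to c_k$ for every $k$. Also $\|\hat c_n\|_2^2=\hat\sigma_n^{-2}\int\hat f_n\to\|c\|_2^2$. Coordinatewise convergence and convergence of norms imply convergence in $\ell^2$.

(2) The derivatives $(\log\hat f_n)'$ converge uniformly to $(\log f)'$. So $N\hat\alpha_n\to N\alpha$ in $\ell^2$ by Parseval, and $\hat\alpha_n\to\alpha$ in $\ell^1$ by Cauchy–Schwarz.

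Formula (8) says that $c=\exp\alpha$ in the convolution Banach algebra $\ell^1$. The exponential is continuous there, so $\hat c_n\to c$ in $\ell^1$. Differentiating (8) gives $Nc=(N\alpha)*c$, and likewise with hats. The inequality $\|x*y\|_2\le\|x\|_2\|y\|_1$ now gives $N\hat c_n\to Nc$ in $\ell^2$. ∎

### The sample mean

Theorem 3.2 of [KKP] does not require linearity. It assumes that $\sum_h|\gamma(h)|<\infty$ and that $\sqrt n(\bar X_n-\mu)$ converges weakly to $N(0,2\pi f(0))$. For the bootstrap it assumes
$$\|\hat f_n-f\|_\infty\to0,\qquad \|\hat c_n\|_1\le C,\qquad E^*\varepsilon_0^{*4}\le C,\qquad\text{where }\varepsilon_t^*=\hat\sigma_n\xi_t^*.$$
Its conclusion is (V) for $T_n=\bar X_n$.

To prove this, write
$$\sqrt n(\bar X_n^*-\bar X_n)=\sum_sv_s\varepsilon_s^*,\qquad v_s=n^{-1/2}\sum_{t=1}^n\hat c_{t-s,n},$$
with $\hat c_{k,n}=0$ for $k<0$. Then $\sum_sv_s^4\le\|v\|_\infty^3\|v\|_1\le C^4/n$. The fourth moments of the summands therefore have sum $O(1/n)$, which implies Lindeberg's condition.

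The variances of $\sqrt n\,\bar X_n^*$ and $\sqrt n\,\bar X_n$ are the Fejér means at 0 of $2\pi\hat f_n$ and $2\pi f$. Both tend to $2\pi f(0)$. Apply Lindeberg's theorem, after discarding a tail of the series with variance $o(1)$. Both laws in (V) then converge in $\rho$ to $N(0,2\pi f(0))$. ∎
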